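\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\di}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\lap}{\triangle_{S^2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Mode stability for rotating black holes in supergravity]{Mode stability on the real axis for rotating black holes in supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

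\begin{document}

\begin{abstract}
The rotating dyonic black holes of STU and $\mathcal N=8$ supergravity include the Kerr--Newman, Kerr--Sen and Kaluza--Klein black holes. We consider the full coupled system of linearized bosonic equations on any subextremal member of this family whose inner horizon has nonzero area. We prove that every outgoing mode with real nonzero frequency which is regular at the event horizon is pure gauge, and we give an explicit bound for superradiant amplification. No smallness of the spin or the charges is assumed, and the equations are neither decoupled nor separated. The proof continues the perturbation to complex radii, where the singularities of the background can be removed by a duality rotation and a lift to five dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The general rotating black hole of ungauged STU supergravity was constructed by Chow and Comp\`ere \cite{CC1,CC2}. It carries mass $M$, angular momentum $J$, four electric and four magnetic charges. In Boyer--Lindquist coordinates its metric is
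\begin{equation}\label{metric}
g=-\frac{\Xi}{W}\Big(\di t+\frac{aL\sin^2\theta}{\Xi}\di\phi\Big)^2+W\Big(\frac{\di r^2}{\Delta}+\di\theta^2+\frac{\Delta\sin^2\theta}{\Xi}\di\phi^2\Big),
\end{equation}
where, with $u=n_0+a\cos\theta$,
\begin{equation}\label{functions}
\begin{gathered}
\Delta=r^2-2m_0r+a^2-n_0^2,\qquad \Xi=\Delta-a^2\sin^2\theta,\\
W^2=\Xi^2+2\Xi\,(2Mr+V)+L^2 .
\end{gathered}
\end{equation}
Here $L=L(r)$ and $V=V(u)$ are affine functions, and the ratio $n_0:m_0$ is fixed by the vanishing of the NUT charge. All coefficients in the solution are analytic functions of ten real parameters. The family contains the Kerr--Newman, Kerr--Sen \cite{Sen}, Cveti\v c--Youm \cite{CY} and Kaluza--Klein \cite{Ras,Lar} black holes. Under U-duality it generates the black holes of $\mathcal N=8$ supergravity.

By a \emph{subextremal rotating black hole} we mean a member of the family for which $a\neq0$, $\Delta$ has two roots $r_-<r_+$, $W>0$ for $r\ge r_+$, and
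\[
M>0,\qquad L(r_+)>0,\qquad L'=2J/a>0 .
\]
We put $\varkappa=(r_+-r_-)/2$. The event horizon has angular velocity $\Omega_H=a/L(r_+)$ and temperature $T_H=\varkappa/(2\pi L(r_+))$. The two horizons have areas $4\pi|L(r_\pm)|$, and
\begin{equation}\label{product}
L(r_+)L(r_-)=4(J^2+I_4),
\end{equation}
where $I_4$ is the quartic invariant of the charges \cite[(34)]{CC1}.

For the Schwarzschild metric, linearized gravity reduces to the equations of Regge--Wheeler \cite{RW} and Zerilli \cite{Z}. These have a positive conserved energy, and multiplier methods give Morawetz and decay estimates, see Andersson--Blue--Wang \cite{ABW} and the references there. On a rotating black hole the energy is indefinite. Such estimates then require a separate argument which excludes modes with real superradiant frequency. In the work of Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRS} on scalar waves in Kerr, this real-axis statement is the only form of mode stability that is used.

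For Kerr, Whiting \cite{W} excluded growing modes by an integral transformation of the separated Teukolsky equation. The real axis was treated by Shlapentokh-Rothman \cite{SR} and Andersson--Ma--Paganini--Whiting \cite{AMPW}, and metric perturbations by Andersson--H\"afner--Whiting \cite{AHW}. These results are an input to Hintz's proof of nonlinear stability in the full subextremal range \cite{H1}. For Kerr--Newman, Hintz \cite{H2} recently separated the coupled equations for the radiative fields and proved their mode stability on the real axis. The upper half-plane is treated in the subsequent preprints \cite{Dai,Liu}, and a separation in five-dimensional supergravity is given in \cite{5D}. For STU black holes in four dimensions, Cveti\v c--Gibbons--Pope--Whiting \cite{CGPW} extended Whiting's argument to a scalar test field. We know of no mode stability theorem covering non-axisymmetric coupled perturbations of a rapidly rotating member of \eqref{metric} outside the Kerr--Newman class.

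In this paper we prove such a theorem on the real axis. The method does not use master equations.

\subsection{Mode solutions}
The theory is the bosonic sector of either STU or $\mathcal N=8$ supergravity. Its Lagrangian has the form
\begin{equation}\label{lagrangian}
\mathrm{Scal}_g-\tfrac12G_{jk}(s)\,\p s^j\!\cdot\p s^k-\tfrac14 \mathsf I_{IJ}(s)F^I\!\cdot F^J+\tfrac14\mathsf R_{IJ}(s)F^I\!\cdot{*F^J},
\end{equation}
with $F^I=\di A^I$ and with $G$, $\mathsf I$ positive definite. A perturbation is a triple $\Psi=(h,\alpha,\dot s)=(\delta g,\delta A,\delta s)$, and we write the linearized equations as $E\Psi=0$. For a vector field $X$ and functions $\lambda^I$, the \emph{pure gauge} solution generated by $\xi=(X,\lambda)$ is
\[
K\xi=(\Lie_Xg,\ \iota_XF+\di\lambda,\ Xs).
\]
A complex field is a \emph{mode} of frequency $(\omega,m)$ if $\Lie_{\p_t}$ and $\Lie_{\p_\phi}$ act on it as $-i\omega$ and $im$. Throughout, $\omega\in\R\setminus\{0\}$ and $m\in\mathbb Z$.

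A smooth mode on $r>r_+$ is \emph{future regular} if it extends smoothly to $r=r_+$ in the coordinates
\begin{equation}\label{ingoing}
t+\frac{L(r_+)}{2\varkappa}\log(r-r_+),\qquad r,\qquad\theta,\qquad \phi+\frac{a}{2\varkappa}\log(r-r_+).
\end{equation}
It is \emph{past regular} if the same holds with the signs of the logarithms reversed. It is \emph{outgoing} if its Cartesian components are
\[
e^{-i\omega(t-r)}\,r^{2iM\omega-1}\times\big(\text{a smooth function of }(1/r,\theta,\phi)\in[0,\epsilon)\times S^2\big).
\]
No gauge condition is imposed.

\subsection{Statement of main results}

\begin{theorem}[Mode Stability on the Real Axis]\label{thm-main}
Consider a subextremal rotating black hole with $L(r_-)\neq0$. Let $\Psi$ be a future regular, outgoing mode solution of the linearized equations of STU or $\mathcal N=8$ supergravity, with real frequency $\omega\neq0$. Then $\Psi=K\xi$ for a smooth mode $\xi$ on $r>r_+$.
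\end{theorem}

The second result is a quantitative version. Let $\Phi[\Psi]$ be the symplectic flux of a mode solution through a sphere of constant $r$, defined in Section \ref{sec-flux}. It is real, gauge invariant and independent of $r$. For a scalar test field it equals $\int_{S^2}\Delta\Im(\bar\psi\,\p_r\psi)$.

\begin{theorem}[Bound for Superradiance]\label{thm-bound}
On the same backgrounds, let $\Psi$ be an outgoing mode solution with $0<\omega<m\Omega_H$. Suppose that near $r_+$ it is the sum of a future regular mode solution $\Psi^{\rm f}$ and a past regular mode solution $\Psi^{\rm p}$. Then $\Phi[\Psi^{\rm f}]=|\Phi[\Psi^{\rm p}]|+\Phi[\Psi]$, and
\begin{equation}\label{bound}
0\le\Phi[\Psi]\le\frac{e^{(m\Omega_H-\omega)/T_H}-1}{1-e^{-2\pi\omega(2M+L')}}\ \big|\Phi[\Psi^{\rm p}]\big| .
\end{equation}
\end{theorem}

Here $\Psi^{\rm p}$ is a wave incident from the past horizon and $\Psi^{\rm f}$ is its reflection. Thus \eqref{bound} bounds the amplification factor, uniformly over all fields, polarizations and angular profiles.

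\begin{remark}
Both statements are invariant under U-duality and pass to consistent truncations. By \eqref{product}, the hypothesis $L(r_-)\ne0$ holds whenever $I_4\geq0$. It therefore holds for all rotating subextremal Kerr--Sen and Kerr--Newman black holes, for the purely electric or magnetic Kaluza--Klein black holes, and for the Cveti\v c--Youm black holes with $Q_1Q_2Q_3Q_4\geq0$. For Kaluza--Klein dyons it excludes the hypersurface between the slowly and rapidly rotating branches. For Einstein--Maxwell perturbations of Kerr--Newman, Theorem \ref{thm-main} gives another proof of the real-axis statement of \cite{H2,Dai}.
\end{remark}

\begin{remark}
We do not treat $\omega=0$, $\Im\omega>0$, or the hypersurface $J^2+I_4=0$. Theorem \ref{thm-main} shows that no mode can cross the real axis away from the origin as the parameters vary in its range. To exclude growing modes by continuity one would also need uniform estimates near $\omega=0$ and $\omega=\infty$, and these are not proved here.
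\end{remark}

\subsection{Comment on the proof}
Take $\omega>0$, and let
\begin{equation}\label{sigma}
\sigma_\pm=\frac{\omega L(r_\pm)-am}{\varkappa},\qquad\text{so that}\quad \sigma_+-\sigma_-=2\omega L'>0 .
\end{equation}
The outgoing condition gives $\Phi\geq0$. The horizon gives the opposite inequality if $\sigma_+>0$, so the problem is the case $\sigma_+\leq0$.

{\bf Three fluxes.} We continue $\Psi$ through the upper half $r$-plane to the real regions $r_-<r<r_+$ and $r<r_-$, where it has fluxes $\Phi_{\rm int}$ and $\Phi_-$. The behaviour at $r_+$, at $r_-$ and at infinity gives, respectively,
\[
\Phi_{\rm int}=e^{\pi\sigma_+}\Phi,\qquad \Phi_-\geq e^{-\pi\sigma_-}\Phi_{\rm int},\qquad \Phi_-=e^{-4\pi M\omega}\Phi .
\]
By \eqref{sigma}, these force $\Phi=0$. Continuation around a horizon goes back to Damour--Ruffini \cite{DaRu}, and the monodromy of separated radial equations was used by Castro--Lapan--Maloney--Rodriguez \cite{CLMR}. Petersen and Vasy \cite{PV} also use the extension across the horizons in their proof of real-axis mode stability for Kerr, together with a Fourier transform in $r$. The signs of the fluxes at a horizon and at infinity are those familiar from the canonical energy method \cite{HW,Keir}.

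{\bf Removal of the singularities.} The second and third relations refer to different paths, and the background is singular on the set $W=0$, which lies between them. The main point is that these singularities produce no monodromy. For generic charges and any complex $r$ with $\Delta\ne0$, there is a complex duality frame in which the five-dimensional lift of the background is regular on the whole sphere of radius $r$. Duality and lift act on time-dependent perturbations as well. We can therefore pass each singularity in a suitable frame. Special charges are reached by approximation. That a lift can remove a singularity of a background is well known, see \cite{GHT}.

Section \ref{sec-prelim} contains the facts we quote about the theory and some linear analysis. The monodromy is treated in Section \ref{sec-mono}. The fluxes are computed, and the main theorems proved, in Section \ref{sec-est}.

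\section{Preliminaries}\label{sec-prelim}

\subsection{Notations}
From \eqref{metric} and \eqref{functions}, $\det g=-W^2\sin^2\theta$ and
\begin{equation}\label{inverse}
Wg^{-1}=\Delta\p_r^2+g_{S^2}^{-1}-\frac{(L\p_t+a\p_\phi)^2}{\Delta}-(\Xi+4Mr+2V)\p_t^2 .
\end{equation}
We use the complex coordinate $\rho=c+i\tau$ defined by
\[
r=m_0+\varkappa\cosh\rho,\qquad\text{so that}\quad \Delta=\varkappa^2\sinh^2\rho,\quad \Delta\p_r=\varkappa\sinh\rho\,\p_\rho .
\]
The half-strip $c>0$, $0<\tau<\pi$ is the upper half $r$-plane. Its sides $\tau=0$, $c=0$ and $\tau=\pi$ are the regions $r>r_+$, $r_-<r<r_+$ and $r<r_-$. A vertical line with $c>0$ covers an ellipse around $[r_-,r_+]$.

A \emph{shell} is the product of a horizontal interval in the $\rho$-plane with $S^2$. A mode is regarded as a function of $\rho$ with values in the sections of a fixed bundle over $S^2$, by taking components along $\di t$, $\di r$ and the sphere. It is \emph{holomorphic} if it is so as a map into $C^\infty(S^2)$. A complex background is \emph{regular} at a point if its fields are holomorphic there and its metric and kinetic matrices are invertible.

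\subsection{Hidden symmetries}
We quote three facts. For STU supergravity they are in \cite[Sections 2--5]{CC2}, see also \cite{BMG,GS}. For the $\mathcal N=8$ versions of the first two, see \cite{CJ,CJLP}. We always work with the potentials which descend from five dimensions.

{\bf (T1) Duality.} The STU scalars form three matrices
\[
\M_i=e^{\varphi_i}\begin{pmatrix}1&\chi_i\\ \chi_i&\chi_i^2+e^{-2\varphi_i}\end{pmatrix},\qquad i=1,2,3.
\]
In either theory the scalars are encoded in a symmetric symplectic matrix $\cS$. The $F^I$ and their duals form a vector $\cF$ of closed two-forms with $*\cF=\Omega\cS\cF$, where $\Omega$ is the symplectic form. The field equations are algebraic in $(g,\mathrm{vol}_g,\cS,\cF)$ and their derivatives. They are invariant under $SL(2,\R)^3$, which fixes $g$, acts linearly on $\cF$, and sends $\M_i$ to $\gamma_i^T\M_i\gamma_i$. Hence $\Gamma=SL(2,\C)^3$ acts on complex solutions.

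The equations are also unchanged if $g$, $\mathrm{vol}_g$ and $\cS$ all change sign. This symmetry commutes with $\Gamma$. On our backgrounds it is $W\mapsto-W$, and it fixes the \emph{normalized variables} $(h/W,\alpha,W\delta\cS)$ of a perturbation.

Since $\delta\cF$ is closed, a mode has the potential $\frac i\omega\iota_{\p_t}\delta\cF$ in every duality frame. So $\Gamma$ acts on mode solutions modulo gauge, by differential operators.

{\bf (T2) Lift.} Solutions correspond to $z$-independent solutions with $g_{zz}\ne0$ of a five-dimensional theory of gravity, scalars and abelian vectors with a Chern--Simons term. For STU solutions,
\begin{equation}\label{lift}
g_5=f^{-1}g+f^2(\di z-A^4)^2,\quad A_{5,i}=\tilde A_i+\chi_i(\di z-A^4),\quad fh_i=e^{-\varphi_i},
\end{equation}
where $h_1h_2h_3=1$ and the $h_i$ are the five-dimensional scalars. The two signs of $f=\sqrt{g_{zz}}$ give reductions related by the sign symmetry in (T1).

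{\bf (T3) Coset model.} A stationary STU solution with $g=-e^{2U}(\di t+\omega_3)^2+e^{-2U}g_3$ is described by $g_3$ and sixteen scalars, among them $U$ and the $\varphi_i$. The differentials of the remaining one-forms are obtained from these by Hodge duality. The scalars are the coordinates of an element $\mathcal V$ of a Borel subgroup of $SO(4,4)$, and one sets $\M=\mathcal V^\sharp\mathcal V$, where $\sharp$ is a generalized transpose. The four generalized principal minors of $\M$ are
\begin{equation}\label{minors}
e^{-4U},\qquad e^{-2U+\varphi_i}\quad(i=1,2,3).
\end{equation}
Where they do not vanish, the Gauss decomposition recovers the scalars from $\M$, locally and holomorphically. The group $\Gamma$ and the unimodular linear changes of $(t,z)$ fix $g_3$ and act by $\M\mapsto\mathsf s^\sharp\M\mathsf s$ with constant $\mathsf s$.

The $i$-th eight-dimensional representation splits as $(\R^2\otimes\R^2)\oplus\R^4$. There $\sharp$ is the adjoint for the form $\eta=|\cdot|^2\oplus(-|\cdot|^2)$, and the restriction of $\eta(\cdot,\M\,\cdot)$ to $e_1\otimes\R^2$ is $e^{-2U}\M_i$. The solution \eqref{metric} is generated from Kerr--Taub--NUT:
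\[
\M=\mathsf k^\sharp\big((\Xi^{-1}\mathsf G\otimes1)\oplus1\big)\mathsf k,\qquad \mathsf k^\sharp\mathsf k=1 .
\]
Here $\mathsf k$ is real and constant, and $\mathsf G$ is the Gram matrix of the vectors $(r,u)$ and $\pm(2n_0-u,r-2m_0)$. The sign is conventional, and $\det\mathsf G=\Xi^2$.

\medskip
We put $\bZ_i=W\M_i$. For $\gamma\in\Gamma$, let $Z_i^\gamma$ be the upper left entry of $\gamma_i^T\bZ_i\gamma_i$, and let $Z_i=Z_i^{\rm id}$.

\begin{remark}[Apparent singularities]\label{rk-apparent}
The complex conic $\Xi=0$ is irreducible and contains the real ergosurface. In Cartesian coordinates on the complexified sphere, the set $\sin^2\theta=0$ consists near each pole of the two planes $x^1=\pm ix^2$, each of which contains the axis. Hence a tensor field with rational components in $(r,\cos\theta)$ has no pole along these hypersurfaces if it is smooth near one point of the real ergosurface and one point of each half of the real axis.
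\end{remark}

\begin{lemma}[The background]\label{lem-background}
The matrix $\bZ_i-(r^2+u^2)1$ is affine in $(r,u)$, and $\det\bZ_i=W^2$. The background is regular where $\Delta WZ_1Z_2Z_3\neq0$. If $L(r_-)\ne0$, then $\bZ_i$ is positive definite at all real points with $r\geq r_-$.
\end{lemma}

\begin{proof}
We have $e^{-2U}=W/\Xi$. For $v\in\R^2$ write $\mathsf k(e_1\otimes v)=(w_1,w_2)$. By (T3),
\begin{equation}\label{Zformula}
v^T\bZ_iv=w_1^T(\mathsf G\otimes1)w_1-\Xi|w_2|^2,\qquad |w_1|^2-|w_2|^2=|v|^2 .
\end{equation}
With $\det\M_i=1$ this gives the first sentence. The potentials and their duals are rational, with denominators dividing $W^2\Xi$ \cite[(9), (10)]{CC1}. The second sentence follows from \eqref{inverse} and Remark \ref{rk-apparent}.

For $r\geq r_+$, $\bZ_i$ is invertible, and it is positive near infinity. Where $\Xi<0$, it is positive by \eqref{Zformula}. The only other points with $r_-\leq r\leq r_+$ are the poles of the two horizons. There $\bZ_i\geq0$ by continuity, and $\det\bZ_i=L(r_\pm)^2>0$.
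\end{proof}

In particular, the background is regular and $2\pi i$-periodic on the line $\Re\rho=c$ if $c>0$ is small or large. On these lines it is real at $\tau=\pi$, with $W>0$.

\subsection{Flux and wave operators}\label{sec-flux}
The operator $E$ comes from a quadratic action, so
\[
\langle\Psi',E\Psi\rangle-\langle E\Psi',\Psi\rangle=\operatorname{div}w(\Psi',\Psi).
\]
The symplectic current $w$ is complex bilinear, and each of its terms contains at most one derivative. Its sign is such that a scalar field contributes $\psi'\nabla\psi-\psi\nabla\psi'$. For mode solutions of opposite frequencies we define
\[
\Phi(\Psi',\Psi)=\frac1{2i}\int_{S^2}W\,w^r(\Psi',\Psi)\,\di\sigma_{S^2},
\]
and on a real background $\Phi[\Psi]=\Phi(\bar\Psi,\Psi)$. The current is invariant under $\p_t$, so $\Phi$ is independent of $\rho$. It vanishes if one argument is $K\xi$, because $\xi$ can be cut off in $r$.

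The Lorenz gauge operator is $\cC\Psi=(\operatorname{div}h-\frac12\di\operatorname{tr}h,\operatorname{div}\alpha)$. A \emph{wave operator} is an invariant operator equal to $\Box$ up to first order terms. In four and five dimensions, $\cC K$ is a wave operator. There is also a wave operator $\widetilde E$ which agrees with $E$, up to an invertible matrix, on perturbations with $\cC\Psi=0$.

On modes, $\p_t$ and $\p_\phi$ act without derivatives. By \eqref{inverse} a multiple of any wave operator therefore acts on modes as
\begin{equation}\label{normal}
P=\p_\rho^2+\lap+P_1 ,
\end{equation}
where $P_1$ is of first order, with coefficients holomorphic wherever the background is regular and $\Delta\neq0$. By \eqref{lift} the same holds in five dimensions for $z$-independent fields.

The second part of the next lemma is the classical device of continuing an elliptic equation to a hyperbolic one, see \cite{Gar}.

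\begin{lemma}[Solvability and continuation]\label{lem-cont}
Let $P$ be as in \eqref{normal}, with holomorphic coefficients on an open rectangle $\mathcal R=I+iI'$, and let $\tau_0\in I'$.

{\rm(a)} On a compact shell in $\mathcal R$, $P:H^{s+2}\to H^s$ has a bounded right inverse for every $s$. In particular, a solution can be put in Lorenz gauge there.

{\rm(b)} If $f$ is holomorphic on $\mathcal R$, then a smooth solution of $Pv=f$ on the shell $I+i\tau_0$ extends to a holomorphic solution on $\mathcal R$.
\end{lemma}

\begin{proof}
(a) The transpose of $P$ is elliptic with analytic coefficients, so it is injective on distributions supported in the shell. The elliptic estimate, compactness and duality give the claim.

(b) Replace $\p_\rho$ by $-i\p_\tau$. Then $P$ becomes a hyperbolic operator on $I'\times S^2$, depending on $c\in I$. Solve the Cauchy problem with data $(v,i\p_cv)$ at $\tau_0$. The function $(\p_c+i\p_\tau)v$ solves the homogeneous equation and vanishes at $\tau_0$. Its $\tau$-derivative there is $i(\p_c^2+\p_\tau^2)v$, which vanishes on comparing the elliptic and the hyperbolic equation. Thus $v$ is holomorphic.
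\end{proof}

If $\Psi$ is a solution in Lorenz gauge, we continue it using $\widetilde E$. The identities $\cC\Psi=0$ and $E\Psi=0$ then persist, by holomorphy. Two holomorphic solutions which are gauge equivalent on one shell of a rectangle are gauge equivalent on the rectangle, by (b) applied to $\cC K$.

\subsection{Gauge invariants}
A \emph{left inverse} is an invariant differential operator $\Pi$ with $\Pi K\xi=\xi$ for all local modes $\xi$ of the given frequency. The operator $1-K\Pi$ then annihilates pure gauge modes. We let
\[
k_\pm=\varkappa^{-1}\big(L(r_\pm)\p_t+a\p_\phi\big).
\]
These are the horizon generators with unit surface gravity, and $\Lie_{k_\pm}=-i\sigma_\pm$ on modes.

\begin{lemma}\label{lem-left}
There are left inverses of the following three kinds.

{\rm(a)} $\Pi^0$, such that $\I=1-K\Pi^0$ has rational coefficients in $(r,\cos\theta)$ in the normalized variables.

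{\rm(b)} $\Pi^\Sigma$, with smooth coefficients on a given compact shell $\Sigma$ in the real exterior, depending continuously on the parameters of the black hole.

{\rm(c)} If $\sigma_\pm\neq0$ and $L(r_\pm)\neq0$, $\Pi^\pm$, with analytic coefficients near the bifurcation sphere of $r=r_\pm$.
\end{lemma}

\begin{proof}
Once $X$ is known, $\lambda$ is read off from $\alpha(\p_t)$, or from $\alpha(k_\pm)$. Let $\mathsf X=(X,Y)$, where $Y$ is the skew part of $\nabla X$. The Killing transport equations state that $\mathcal D\mathsf X$ is a differential expression in $h=\Lie_Xg$. Here $\mathcal D$ is the connection which, up to signs, is $(\nabla X-Y,\ \nabla Y-\mathrm{Riem}\cdot X)$. On modes, $\mathcal D_{\p_t}$ equals the endomorphism $\mathcal A=\mathcal D_{\p_t}-\Lie_{\p_t}-i\omega$. As $r\to\infty$, $\mathcal A$ tends to $-i\omega$ plus a nilpotent matrix. So $\det\mathcal A\not\equiv0$, and inverting $\mathcal A$ gives (a).

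By differentiation, each $\mathcal A_j\mathsf X$, with $\mathcal A_j=\mathcal D_r^j\mathcal A$, is a differential expression in $h$. Suppose that a vector at a point of the exterior is annihilated by all $\mathcal A_j$. By analyticity, its parallel transport along the radial line is annihilated by $\mathcal A$, so the vector is zero. Hence $\sum_{j\leq j_0}\mathcal A_j^*\mathcal A_j$ is invertible on $\Sigma$ for some $j_0$, also for nearby parameters. This gives (b).

For (c), use $k_\pm$ in place of $\p_t$. At the bifurcation sphere $k_\pm=0$ and $\nabla k_\pm$ is a boost. The corresponding $\mathcal A$ has eigenvalues in $-i\sigma_\pm+\{0,1,-1\}$ and is invertible.
\end{proof}

We write $\I^\Sigma$ and $\I^\pm$ for the corresponding operators $1-K\Pi$. For any two of them, $\I'\I''=\I'$. Thus a smooth mode on a shell in the exterior is pure gauge if and only if $\I\Psi=0$ off the poles of $\I$.

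If $\Psi$ is a solution, then by Lemma \ref{lem-cont} $\I\Psi$ is meromorphic in $\rho$ near the real axis, for all but finitely many $\theta$. Consequently:
\begin{equation}\label{ucp}
\begin{gathered}
\text{a solution on a shell in the exterior which is pure gauge}\\
\text{on a smaller shell is pure gauge.}
\end{gathered}
\end{equation}

\section{Monodromy}\label{sec-mono}

Let $c>0$ be small or large. A solution $\Psi$ near $\rho=c$ can be put in Lorenz gauge and continued along the line $\Re\rho=c$. This gives a solution $\Psi^\circ=\Psi(\cdot+2\pi i)$ near $\rho=c$, well defined modulo gauge. For a solution $\Psi'$ of the opposite frequency, set
\[
\mathfrak m(c)=\Phi(\Psi',\Psi^\circ)\big|_{\rho=c}.
\]

\begin{theorem}[Monodromy]\label{thm-mono}
Assume $L(r_-)\neq0$. Let $c_1>0$ be small and $c_2$ large. If $\Psi$ and $\Psi'$ are solutions on a shell containing $[c_1,c_2]$ in its interior, then $\mathfrak m(c_1)=\mathfrak m(c_2)$.
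\end{theorem}

The proof has three steps. We first find regular frames, then prove the theorem for generic parameters, and finally pass to the limit.

\subsection{Removal of the singularities}\

{\bf Step I: Regular frames.}

\begin{lemma}\label{lem-lift}
For $\gamma\in\Gamma$, the lift of the background transformed by $\gamma$ is regular wherever $\Delta Z_1^\gamma Z_2^\gamma Z_3^\gamma\neq0$. This includes points where $W=0$.
\end{lemma}

\begin{proof}
Put $Z=(Z_1^\gamma Z_2^\gamma Z_3^\gamma)^{1/3}$. By \eqref{lift},
\[
f=W/Z,\qquad h_i=Z/Z_i^\gamma,\qquad\det g_5=-Z^2\sin^2\theta .
\]
The components of the lift are rational functions times powers of $Z$, so it suffices to show that they have no poles. By Remark \ref{rk-apparent}, we need only consider a complex point $p$ with $\Delta\,\Xi Z\sin^2\theta\neq0$. Near the axis, the usual change of trivialization for magnetic charges is understood.

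At $p$, the matrix $\M$ is holomorphic and $g_3$ is regular. Let $(g_{ab})$ be the $(t,z)$ block of $g_5$. Then $D=-\det(g_{ab})=fe^{2U}=\Xi/Z$ is holomorphic and nonzero at $p$. In five-dimensional terms the minors \eqref{minors} are
\[
g_{zz}/D^2,\qquad 1/(Dh_i).
\]
Now make a unimodular linear change of $(t,z)$. By (T3), $\M$ remains holomorphic. The functions $D$ and $h_i$ do not change, so the last three minors remain nonzero. The first minor shows that $g_{zz}$ is holomorphic in every such coordinate system. Hence $(g_{ab})$ is holomorphic.

Since $D(p)\neq0$, we can choose the coordinates so that $g_{zz}(p)\neq0$. Then all four minors are nonzero. So the sixteen scalars are holomorphic at $p$, and so are the differentials of the $\phi$-components of the one-forms. Thus the five-dimensional solution is regular at $p$.
\end{proof}

We call the black hole \emph{generic} if no matrix $\bZ_i$ vanishes at any $(r,u)\in\C^2$.

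\begin{lemma}\label{lem-generic}
{\rm(a)} Generic black holes are dense.

{\rm(b)} For a generic black hole and any $r\in\C$, there is $\gamma\in\Gamma$ such that no $Z_i^\gamma$ vanishes on $\{r\}\times S^2$.

{\rm(c)} For $c>0$, there are only finitely many $\tau\in[0,2\pi]$ such that $W$ vanishes somewhere on $\{c+i\tau\}\times S^2$.
\end{lemma}

\begin{proof}
(a) The off-diagonal entry of $\bZ_i$ and the difference of its diagonal entries are affine. Suppose that their zero sets are lines meeting in one point, and that $Z_i\neq0$ at this point. Then $\bZ_i$ has no zero. This condition is the non-vanishing of an analytic function of the parameters, so one example suffices.

For four electric charges with boost parameters $\delta_I$, put $s_I=\sinh\delta_I$, $c_I=\cosh\delta_I$ and $r_I=r+2m_0s_I^2$. Then \cite{CCLP,CC1}
\[
\bZ_1=\begin{pmatrix}r_2r_3+u^2&\beta u\\ \beta u&r_1r_4+u^2\end{pmatrix},\qquad\beta=2m_0(s_2s_3c_1c_4-s_1s_4c_2c_3),
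\]
and $\bZ_2$, $\bZ_3$ are obtained by permuting indices. The condition holds for generic $\delta_I$.

(b) For each $\theta$, the nonzero form $\bZ_i(r,\theta)$ has at most two null lines in $\mathbb{CP}^1$. As $\cos\theta$ runs through $[-1,1]$, these fill a semialgebraic set of real dimension at most one. Choose the first column of $\gamma_i$ outside it.

(c) Put $y=\cos\theta$. If the claim fails, the zero set of $W^2$ contains an arc on which $\Re\rho=c$, $y$ is real and $\tau$ is not constant. On this arc $y$ is not constant either, since $W^2$ is a monic quartic in $r$. By complex conjugation, both $W^2(\rho,y)$ and $W^2(2c-\rho,y)$ vanish on the arc. They therefore vanish on an irreducible algebraic curve in the variables $(e^\rho,y)$.

Let $y\to\infty$ along a branch of this curve. The leading part of $W^2$ is $(r^2+a^2y^2)^2$, so $|\cosh\rho|$ and $|\cosh(2c-\rho)|$ are both asymptotic to $|ay|/\varkappa$. But then $\Re\rho\to\pm\infty$, and their ratio tends to $e^{\pm2c}\neq1$.
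\end{proof}

{\bf Step II: Generic black holes.}

\begin{proof}[Proof of Theorem \ref{thm-mono} for generic black holes]
Fix $c\in[c_1,c_2]$. By Lemmas \ref{lem-lift} and \ref{lem-generic} and compactness, there are $0=\tau_0<\dots<\tau_n=2\pi$ and $\gamma_1,\dots,\gamma_n\in\Gamma$ with two properties. First, $W\neq0$ on each sphere $\rho=c+i\tau_j$. Second, the lift in the frame $\gamma_j$ is regular on an open rectangle $\mathcal R_j$ containing $c+i[\tau_{j-1},\tau_j]$.

Transform $\Psi$ by $\gamma_1$ on a thin shell around $c$, lift it, and put it in the five-dimensional Lorenz gauge. Continue it to $\mathcal R_1$ by Lemma \ref{lem-cont}. On a thin shell around $c+i\tau_1$, reduce it to four dimensions, transform it by $\gamma_2\gamma_1^{-1}$ and lift it again. These operations are regular there, since $W$, $Z_i^{\gamma_1}$ and $Z_i^{\gamma_2}$ do not vanish. Repeat this $n$ times, and at $\tau=2\pi$ return to the original frame and to the branch $W>0$. We obtain a smooth solution $\Psi^\circ_c$ on a thin shell around $c$.

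On each $\mathcal R_j$, and off the singular set, express the five-dimensional solution in the normalized variables of the original frame and apply $\I$. By (T1) and (T2), the result does not depend on the branch of $W$. It is obtained from a holomorphic field by a differential operator with meromorphic coefficients. So it is meromorphic in $\rho$ for all but finitely many $\theta$. Consecutive results agree on the shell where we changed frame, because $\I$ is gauge invariant.

It follows that $\I\Psi^\circ_c$ is the meromorphic continuation of $\I\Psi$ by $2\pi i$ along vertical lines. In particular it does not depend on our choices. The solutions $\Psi_c^\circ$ for different $c$ are therefore gauge equivalent where their shells overlap. For $c=c_1,c_2$ they are gauge equivalent to $\Psi^\circ$. Hence $\Phi(\Psi',\Psi_c^\circ)$ is locally constant on $[c_1,c_2]$, with values $\mathfrak m(c_1)$ and $\mathfrak m(c_2)$ at the ends.
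\end{proof}

\subsection{Approximation}\

{\bf Step III: All black holes.} Let $b$ denote the parameters of the black hole. We identify shells for different $b$ by means of $(\rho,\theta,\phi)$.

\begin{lemma}\label{lem-approx}
Let $\Psi$ be a solution for the parameters $b_0$ near a compact shell $\Sigma_0$ in the exterior. For $b$ near $b_0$ there are solutions $\Psi_b$ on $\Sigma_0$, of the same frequency, such that $\Psi_b\to\Psi$ in $C^\infty$ as $b\to b_0$. If $\Psi$ is in Lorenz gauge, they can be taken in Lorenz gauge.
\end{lemma}

\begin{proof}
Take shells $\Sigma_0\Subset\Sigma\Subset\Sigma_1$ on which $\Psi$ is a solution. We may assume that $\cC\Psi=0$. Write $\I_b$ for $\I^{\Sigma_1}$ with parameters $b$. We claim that for some $N$, uniformly for $b$ near $b_0$,
\begin{equation}\label{apriori}
\|\I_b\psi\|_{L^2}\lesssim\|E_b\psi\|_{H^N}
\end{equation}
for all modes $\psi\in C_c^\infty(\Sigma)$ of the opposite frequency.

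We may replace $\psi$ by $\I_b\psi$, and so assume $\psi=\I_b\psi$. The right inverses in Lemma \ref{lem-cont}(a) are uniformly bounded for $b$ near $b_0$. So there is $\psi'=\psi-K_b\xi$ in Lorenz gauge on $\Sigma_1$ with $\|\psi'\|_{L^2}\lesssim\|\psi\|_{L^2}$. We have $\psi=\I_b\psi'$, and interior regularity for $\widetilde E_b$ gives, for large $N$,
\[
\|\psi\|_{H^1}\lesssim\|\psi'\|_{H^{N+2}(\Sigma)}\lesssim\|E_b\psi\|_{H^N}+\|\psi\|_{L^2}.
\]
If \eqref{apriori} failed, compactness would give a solution $\psi'$ for $b_0$ on $\Sigma_1$ such that $\I_{b_0}\psi'$ is nonzero and supported in $\bar\Sigma$. This contradicts \eqref{ucp}.

Since $E_b$ is symmetric and $E_bK_b=0$, \eqref{apriori} implies
\[
|\langle E_b\Psi,\psi\rangle|=|\langle E_b\Psi,\I_b\psi\rangle|\lesssim\|E_b\Psi\|_{L^2(\Sigma)}\|E_b\psi\|_{H^N},
\]
and $E_b\Psi\to0$. By the Hahn--Banach theorem there are modes $\Theta_b\to0$ in $H^{-N}(\Sigma)$ with $E_b\Theta_b=E_b\Psi$. Put $\Psi-\Theta_b$ in Lorenz gauge by Lemma \ref{lem-cont}(a), and call the result $\Psi_b$. Then $\Psi_b\to\Psi$ in $H^{-N}(\Sigma)$ and $\widetilde E_b\Psi_b=0$. Interior regularity gives smooth convergence on $\Sigma_0$.
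\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mono}]
Put $\Psi$ and $\Psi'$ in Lorenz gauge, and approximate them by Lemma \ref{lem-approx}, with generic $b\to b_0$. The backgrounds are regular on the lines $\Re\rho=c_1,c_2$, uniformly in $b$. The continuation along these lines solves a hyperbolic Cauchy problem whose coefficients and data converge smoothly. Hence $\mathfrak m_b(c_j)\to\mathfrak m(c_j)$ for $j=1,2$. Step II gives $\mathfrak m_b(c_1)=\mathfrak m_b(c_2)$.
\end{proof}

We shall use the theorem in the following form. For a solution $\Psi$ on the exterior, and $c$ small or large, let
\[
\Phi_-(c)=\Phi[\Psi(\cdot+i\pi)]\big|_{\rho=c}
\]
be the flux of its continuation to $r<r_-$ along $\Re\rho=c$. Take $\Psi'(\rho)=\overline{\Psi(\bar\rho)}$. The flux $\Phi(\Psi',\Psi(\cdot+2\pi i))$ is constant on this line. At $\rho=c$ it is $\mathfrak m(c)$, and at $\rho=c-i\pi$ it is $\Phi_-(c)$. Therefore
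\begin{equation}\label{same}
\Phi_-(c_1)=\Phi_-(c_2).
\end{equation}

\section{Flux estimates}\label{sec-est}

After a complex conjugation we may assume that $\omega>0$.

\subsection{The flux at infinity}
Let $R=\frac12\varkappa e^\rho$, so that $r=m_0+R+\varkappa^2/(4R)$, and let $\mathsf e=e^{i\omega R}R^{2iM\omega-1}$. An outgoing mode is $\mathsf e$ times a smooth function of $1/R$ and the angles.

In Cartesian components, the lower order coefficients of $\widetilde E$ and $\cC K$ are $O(r^{-2})$ and analytic in $1/r$. By \eqref{inverse}, the normal form of either operator is $\p_\rho^2+\p_\rho+\lap+\omega^2(R^2+4MR)$, up to bounded terms of order zero and first order terms with coefficients $O(R^{-1})$. With $'=\p_\rho$ we obtain
\begin{equation}\label{conj}
\begin{gathered}
P_\infty v:=\mathsf e^{-1}P(\mathsf ev)=v''+qv'+\lap v+B_0v+R^{-1}B_1(v',\nabla v),\\
q=2i\omega R+4iM\omega-1 ,
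\end{gathered}
\end{equation}
with $B_0$, $B_1$ bounded and holomorphic. Here and below $\nabla$ is the derivative on $S^2$. On the half-strip $\mathcal T=\{c\geq c_*,\ 0\leq\tau\leq\pi\}$, with $c_*$ large, we have $\Re q\leq-1$ and $|q|\geq\omega|R|$.

For a function on the ray $\rho_0+[0,\infty)$, where $\rho_0\in\mathcal T$, let
\[
\|v\|_j^2=\int_0^\infty e^{-s}\|v(\rho_0+s)\|^2_{H^j(S^2)}\,\di s .
\]
The next estimate uses the $r^p$ multiplier of \cite{DR} with $p=1$, on complex rays.

\begin{lemma}\label{lem-ray}
Let $0\le j\leq5$, and let $c_*$ be large. If $\|f\|_j<\infty$, then $P_\infty v=f$ has a unique solution on the ray with $v(\rho_0)=0$ and $\|v\|_{j+1}+\|v'\|_j<\infty$. This norm is $\lesssim\|f\|_j$, uniformly in $\rho_0$. As an operator on functions of $s$, the inverse is strongly continuous in $\rho_0\in\mathcal T$ and holomorphic in the interior.
\end{lemma}

\begin{proof}
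First omit $B_0$ and $B_1$, and consider one spherical harmonic, so that $v''+qv'-\mu v=f$ with $\mu\geq0$. Multiply by $2e^{-s}\bar v'$ and integrate the real part. The term at infinity vanishes along a sequence. Since $1+2\Re q\leq-1$,
\begin{equation}\label{rp}
|v'(\rho_0)|^2+\|v'\|_0^2+\mu\|v\|_0^2\leq2\|f\|_0\|v'\|_0 .
\end{equation}
Next we use the identity
\begin{equation}\label{transport}
\Big(v+\frac{v'}q\Big)'=\frac{v''+qv'}{q}-\frac{q'v'}{q^2}.
\end{equation}
Integration from $s=0$ is bounded for the norm $\|\cdot\|_0$, so \eqref{rp} and \eqref{transport} give $\|v\|_0\lesssim e^{-c_*}(1+\sqrt\mu)\|f\|_0$. We also have $\sqrt\mu\,\|v\|_0\lesssim\|f\|_0$. Together these give $\|v\|_0\lesssim e^{-c_*/2}\|f\|_0$, uniformly in $\mu$.

In the variable $R$, the homogeneous equation is confluent hypergeometric. It has a solution, holomorphic near $\mathcal T$, with $v\to1$ and $v'\to0$ as $c\to\infty$. By \eqref{rp} this solution does not vanish at $\rho_0$. Variation of constants now gives the inverse for compactly supported $f$, with the stated dependence on $\rho_0$. Density and summation over the harmonics give the inverse in general.

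The omitted terms, composed with this inverse, have norm $O(e^{-c_*/2})$. A Neumann series completes the proof.
\end{proof}

\begin{lemma}[Flux at infinity]\label{lem-infinity}
An outgoing solution satisfies $\Phi[\Psi]\geq0$, and $\Phi_-(c)=e^{-4\pi M\omega}\Phi[\Psi]$ for large $c$.
\end{lemma}

\begin{proof}
Let $\mathsf ev$ be a solution on the line $\tau=0$ or $\tau=\pi$. Suppose that, along a sequence tending to infinity, $v\to v_\infty$ in $H^1(S^2)$ and $v'/R\to0$ in $L^2(S^2)$. In the limit only the flat principal part of the current contributes, and derivatives act as $i\omega(\di r-\di t)$. So the flux equals
\begin{equation}\label{limit}
\omega\,|R\,\mathsf e|^2\,\mathcal Q(v_\infty),
\end{equation}
with the same Hermitian form $\mathcal Q$ on both lines. The factor $|R\,\mathsf e|^2$ is $1$ for $\tau=0$ and $e^{-4\pi M\omega}$ for $\tau=\pi$.

At each point of the sphere, the leading coefficient of $\Psi$ is the amplitude of a plane wave solution in Minkowski space with null covector $\di r-\di t$. Such an amplitude is pure gauge plus a transverse part, whose metric component is trace-free. The integrand of $\mathcal Q$ is the squared norm of the transverse part. Hence $\Phi[\Psi]\geq0$.

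It remains to find a representative which has the same limit $v_\infty$ on both lines. Write $\Psi=\Psi_3+\Psi_{\rm rem}$, where $\mathsf e^{-1}\Psi_3$ is a polynomial in $1/R$ and $\mathsf e^{-1}\Psi_{\rm rem}=O(R^{-3})$. On a real ray, solve $\cC K\xi=\cC\Psi_{\rm rem}$ with $\xi=\mathsf e\zeta$, using Lemma \ref{lem-ray} with $j=5$. Put
\[
v=\mathsf e^{-1}(\Psi_{\rm rem}-K\xi).
\]
The field $\mathsf e^{-1}K\xi$ is a bounded combination of $\zeta$, $\zeta'/R$ and $\nabla\zeta/R$, and the equation for $\zeta$ controls $\zeta''/R$. Thus $\|v\|_3+\|v'\|_2<\infty$.

Moreover $\mathsf ev$ is in Lorenz gauge and $E(\mathsf ev)=-E\Psi_3$. So $P_\infty v$ is a convergent Laurent series in $1/R$, and it is $O(R^{-1})$ because $E\Psi_3=-E\Psi_{\rm rem}$. By Lemma \ref{lem-cont}(b), $v$ extends holomorphically to a neighbourhood of $\mathcal T$, after increasing $c_*$.

Let $\chi(s)$ vanish near $s=0$ and equal $1$ for $s\geq1$. For $\rho_0\in\mathcal T$, apply $P_\infty$ to $\chi(s)v(\rho_0+s)$, and then apply the inverse of Lemma \ref{lem-ray} with $j=2$. For real $\rho_0$ this returns $\chi(s)v(\rho_0+s)$, by uniqueness. Both expressions are continuous in $\rho_0\in\mathcal T$ and holomorphic in the interior, as distributions in $s$. They therefore agree for all $\rho_0$. It follows that $\|v\|_3+\|v'\|_2$ is bounded uniformly on the rays starting at $c_*+i\tau$, $0\le\tau\le\pi$.

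By \eqref{conj}, $\|v''+qv'\|_1$ is bounded as well. By \eqref{transport}, $v+v'/q$ converges in $H^1(S^2)$ as $c\to\infty$, uniformly in $\tau$. This function is holomorphic, so its limit does not depend on $\tau$. On each ray, $v'/R\to0$ in $H^1(S^2)$ along a sequence. We may thus apply \eqref{limit} to $\Psi-K\xi=\Psi_3+\mathsf ev$, with the same limit on both lines.
\end{proof}

\subsection{The flux at the horizons}
Near $r_+$ let $x=\rho$, and near $r_-$ let $x=\rho-i\pi$. The upper half $r$-plane corresponds to the quadrants $0\leq\arg x\leq\pi/2$ and $-\pi/2\leq\arg x\leq0$, respectively. In both cases the vertical edge lies between the horizons.

We use the frame consisting of $e_0=x^{-1}k_\pm$, $e_1=\p_x$ and vectors $e_A$ tangent to the sphere. By \eqref{inverse} and Lemma \ref{lem-background},
\[
g^{-1}=W^{-1}(-e_0^2+e_1^2)+\mathsf q^{-1}+O(x),
\]
where $\mathsf q$ is the Riemannian metric of the bifurcation sphere. The potentials $A^I(k_\pm)$ are constant on the horizon \cite{CC1}, so the field strengths are bounded in this frame.

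We write $v=O(x^s)$ if the frame components of $v$, and all their derivatives by $x\p_x$ and $\nabla$, are $O(|x|^s)$. The normal form \eqref{normal} reads
\[
P=\p_x^2+\lap+x^{-1}B_1(\p_x,\nabla)+x^{-2}B_0,
\]
with $B_0$ and $B_1$ holomorphic at $x=0$.

\begin{lemma}[Energy estimate]\label{lem-energy}
The following hold for all large $N$, uniformly on vertical segments in either quadrant.

{\rm(a)} If $Pv=O(x^{N-2})$, and $v=O(x^N)$ at the end nearer to the corner, then $v=O(x^N)$ on the segment.

{\rm(b)} If $Pv=O(x^{-N-2})$, and $v=O(x^{-N})$ at the other end, then $v=O(x^{-N})$ on the segment.

{\rm(c)} On the vertical edge, $Pv=f$ with $f=O(x^{N-2})$ has exactly one solution $v=O(x^N)$.
\end{lemma}

\begin{proof}
Let $\mathcal E_j^2=\|\p_\tau v\|^2_{H^j}+\|v\|^2_{H^{j+1}}+|x|^{-2}\|v\|^2_{H^j}$, with norms on $S^2$, and let $\mathcal E_{-1}=0$. Commuting with rotations and multiplying by $\p_\tau\bar v$ gives
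\[
|\p_\tau\mathcal E_j|\leq|x|^{-1}(C\mathcal E_j+C_j\mathcal E_{j-1})+\|Pv\|_{H^j},
\]
with $C$ independent of $j$. We have $|x|\sim\Re x+|\Im x|$. Gronwall's inequality and induction on $j$ give (a), (b), and uniqueness in (c). For existence in (c), take zero data at $|x|=\epsilon$, and let $\epsilon\to0$ using (a).
\end{proof}

A perturbation is \emph{transverse} if its only nonzero components are $\dot s$, $\alpha_A$ and the $\mathsf q$-trace-free part of $h_{AB}$.

\begin{lemma}[Flux at a horizon]\label{lem-horizon}
Let $\sigma=\sigma_\pm\neq0$. Let $\Psi$ be a holomorphic solution on the corresponding quadrant, with $\Psi=O(x^s)$ for some $s$. Then there are smooth transverse fields $A$, $B$ on $S^2$, depending linearly on $\Psi$, such that modulo gauge
\begin{equation}\label{AB}
\Psi=x^{i\sigma}A+x^{-i\sigma}B+O(x^{1/2}).
\end{equation}
For a positive definite Hermitian norm, the flux on the edge $\arg x=\vartheta$ is
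\begin{equation}\label{edgeflux}
\Phi=\pm\varkappa\sigma\big(e^{-2\sigma\vartheta}\|A\|^2-e^{2\sigma\vartheta}\|B\|^2\big).
\end{equation}
If $A=B=0$, then $\I\Psi=0$.
\end{lemma}

\begin{proof}
Put $D=x\p_x$. We have
\[
x^2E=E_0+xE_1,\qquad K(x\xi)=K_0\xi+xK_1\xi,
\]
where $E_1$ and $K_1$ preserve $O(x^s)$. At each point of the sphere, $E_0$ and $K_0$ are the free linearized Einstein, Maxwell and scalar operators of Minkowski space and their gauge operator. They act on fields which depend only on a Rindler plane $-x^2\di t^2+\di x^2$, with $\p_t=-i\sigma$.

In this flat problem we can impose
\begin{equation}\label{alggauge}
\alpha_0=0,\qquad h_{0A}=0,\qquad h_{00}=0,\qquad h_{11}+2i\sigma h_{01}=0
\end{equation}
without any integration. For the first two conditions this follows from $\sigma\neq0$. For the last two, $X=\chi\p_t+\psi\,x\p_x$ generates
\[
h_{00}=2i\sigma\chi-2\psi,\qquad h_{01}=-i\sigma\psi-D\chi,\qquad h_{11}=2(1+D)\psi .
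\]
So $\psi$ removes $h_{00}$. The remaining freedom $\psi=i\sigma\chi$ changes $h_{11}+2i\sigma h_{01}$ by $2i\sigma(1+\sigma^2)\chi$.

In the gauge \eqref{alggauge}, each non-transverse component is a linear combination of components of $E_0\Psi$:
\begin{itemize}
\item The Maxwell equations for $\alpha_a$ and $h_{aA}$, where $a=0,1$, contain $\sigma^2\alpha_1$ and $\sigma^2h_{1A}$.
\item The $(ab)$ Einstein equations give the Hessian of $\mathsf t=\operatorname{tr}_{\mathsf q}h$. Two of its components are $-i\sigma(D-1)\mathsf t$ and $-(D+\sigma^2)\mathsf t$, and these determine $(1+\sigma^2)\mathsf t$.
\item The trace of the $(AB)$ equations then gives the linearized curvature of the Rindler plane, which is
\[
(D-\sigma^2)h_{11}+2i\sigma(1+D)h_{01}=2i\sigma(1+\sigma^2)h_{01}.
\]
\end{itemize}
On the transverse components, $E_0$ acts as $D^2+\sigma^2$, up to an invertible matrix.

Now let $\Psi=O(x^s)$, with $s\in\frac12+\mathbb Z$. Choose $\xi=O(x^s)$ so that $\Psi-K_0\xi$ satisfies \eqref{alggauge}, and replace $\Psi$ by $\Psi-K(x\xi)$. We have $E_0\Psi=O(x^{s+1})$, so the non-transverse components are now $O(x^{s+1})$. Integrating the ordinary differential equation, the transverse components are $x^{i\sigma}A+x^{-i\sigma}B+O(x^{s+1})$. If $s<-1$, this improves $s$ to $s+1$. At $s=-\frac12$ we obtain \eqref{AB}.

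To compute the flux, let $x\to0$ along an edge, and use $\Delta\p_r=\pm\varkappa\sinh x\,\p_x$. Only the kinetic terms of the transverse components survive. They have the same sign for all fields, since $\mathsf q$, $G$ and $\mathsf I$ are positive at both horizons. The $\mathsf R$ term in \eqref{lagrangian} contributes a multiple of $\Lie_{k_\pm}(\mathsf R_{IJ}\,\bar\alpha^I\wedge\alpha^J)=0$. The cross terms between $A$ and $B$ cancel, and $|x^{i\sigma}|^2=e^{-2\sigma\vartheta}$. This proves \eqref{edgeflux}.

If $A=B=0$, the iteration continues, and $\Psi=O(x^N)$ modulo gauge for any given $N$. On the vertical edge, Lemma \ref{lem-energy}(c) applied to $\cC K$ puts $\Psi$ in Lorenz gauge and preserves this bound. The same lemma applied to $\widetilde E$ shows that the result is zero. Hence $\I^\pm\Psi$ vanishes on the edge. It is holomorphic on the quadrant and continuous up to the edge, so it vanishes identically, and so does $\I\Psi$.
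\end{proof}

It remains to see that a regular mode can be continued to the two quadrants. Let $\Psi$ be a future regular solution, and fix a large $N$. Taylor expansion in the coordinates \eqref{ingoing} gives
\[
\Psi=\Psi_N+\Psi_{\rm rem},\qquad\Psi_{\rm rem}=O(\rho^N)\quad\text{on the real axis}.
\]
Here $\Psi_N$ is $(r-r_+)^{-i\sigma_+/2}$ times a Laurent polynomial in $r-r_+$.

For small $c$, solve $\cC K\xi=\cC\Psi_{\rm rem}$ on the shell $|\rho-c|<\epsilon c$ with Dirichlet conditions. For a fixed small $\epsilon$, the Poincar\'e inequality in $\rho$ makes this problem coercive, uniformly in $c$. Commuting with rotations and using the equation gives $\xi=O(\rho^{N+1})$.

The field $\Psi_{\rm rem}-K\xi$ is in Lorenz gauge, and it satisfies a wave equation with holomorphic source $-E\Psi_N$. Continue it along $\Re\rho=c$ and add $\Psi_N$. This gives a holomorphic solution $\Psi_c$ near $c+i[0,\pi]$ which is gauge equivalent to $\Psi$ on the real axis. By Lemma \ref{lem-energy}(a), (b), and the usual energy estimate between the corners, we have uniformly in $c$:
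\begin{equation}\label{uniform}
\begin{gathered}
\Psi_c=\Psi_N+O(x^N)\ \text{ near }r_+,\qquad\Psi_c=O(x^{-N'})\ \text{ near }r_-,\\
\Psi_c\text{ is bounded with all derivatives in between.}
\end{gathered}
\end{equation}
A subsequence converges as $c\to0$ to a solution on $r_-<r<r_+$. We denote its flux by $\Phi_{\rm int}$.

If $\sigma_\pm\neq0$, the gauge invariant fields $\I^\pm\Psi_c$ fit together to a holomorphic solution on the quadrant at $r_\pm$. By \eqref{uniform}, Lemma \ref{lem-horizon} applies to it. Its flux on the vertical edge is $\Phi_{\rm int}$. On the horizontal edge it is $\Phi[\Psi]$ at $r_+$ and $\Phi_-(c)$ at $r_-$. We call its coefficients $A_\pm$, $B_\pm$.

Near $r_+$, the field $\Psi_N$ has an expansion in the powers $x^{-i\sigma_++j}$, $j\in\mathbb Z$. The operator $\I^+$ and the gauge transformations in Lemma \ref{lem-horizon} preserve this form. Hence $A_+=0$. The same construction applies to a past regular solution, with $B_+=0$ instead, and by linearity to sums of the two kinds.

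\subsection{Proof of the main theorems}

Let $\Psi$ be as in Theorem \ref{thm-main} or Theorem \ref{thm-bound}, and write $\Phi=\Phi[\Psi]$. By Lemma \ref{lem-infinity}, $\Phi\geq0$. If $\sigma_+\neq0$, then \eqref{edgeflux} at $r_+$ gives
\begin{equation}\label{outer}
\begin{aligned}
\Phi&=\varkappa\sigma_+\big(\|A_+\|^2-\|B_+\|^2\big),\\
\Phi_{\rm int}&=\varkappa\sigma_+\big(e^{-\pi\sigma_+}\|A_+\|^2-e^{\pi\sigma_+}\|B_+\|^2\big).
\end{aligned}
\end{equation}
If $\sigma_+\leq0$, then $\sigma_-<0$ by \eqref{sigma}. By \eqref{same} and Lemma \ref{lem-infinity}, $\Phi_-(c)=e^{-4\pi M\omega}\Phi$ also for small $c$. So \eqref{edgeflux} at $r_-$ gives
\begin{equation}\label{inner}
\begin{aligned}
e^{-4\pi M\omega}\Phi&=\varkappa|\sigma_-|\big(\|A_-\|^2-\|B_-\|^2\big),\\
\Phi_{\rm int}&=\varkappa|\sigma_-|\big(e^{\pi\sigma_-}\|A_-\|^2-e^{-\pi\sigma_-}\|B_-\|^2\big).
\end{aligned}
\end{equation}
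Eliminating $A_-$, we arrive at
\begin{equation}\label{key}
e^{-4\pi M\omega}\Phi-e^{-\pi\sigma_-}\Phi_{\rm int}=\varkappa|\sigma_-|\big(e^{2\pi|\sigma_-|}-1\big)\|B_-\|^2\geq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
{\bf Case $\sigma_+>0$.} Since $A_+=0$ and $\Phi\geq0$, \eqref{outer} gives $B_+=0$. By Lemma \ref{lem-horizon}, $\Psi$ is pure gauge near $r_+$. By \eqref{ucp}, it is pure gauge on the exterior.

{\bf Case $\sigma_+\leq0$.} We have $\Phi_{\rm int}=e^{\pi\sigma_+}\Phi$. For $\sigma_+<0$ this is \eqref{outer}. For $\sigma_+=0$, the continuation of $\Psi_N$ is its smooth extension across $r_+$ in the coordinates \eqref{ingoing}. Its flux integral is therefore continuous at $r_+$. By \eqref{uniform}, the two one-sided limits are $\Phi$ and $\Phi_{\rm int}$.

By \eqref{sigma}, the left side of \eqref{key} is now
\[
\big(e^{-4\pi M\omega}-e^{2\pi\omega L'}\big)\Phi .
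\]
The first factor is negative and $\Phi\geq0$. Hence $\Phi=0$ and $B_-=0$, and then $A_-=0$ by \eqref{inner}. By Lemma \ref{lem-horizon}, $\I\Psi_c$ vanishes near $\tau=\pi$. Being meromorphic, it vanishes near $\tau=0$ as well. So $\Psi$ is pure gauge on a shell near $r_+$, and \eqref{ucp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Here $2\pi\sigma_+=(\omega-m\Omega_H)/T_H<0$. The coefficient $A_+$ comes from $\Psi^{\rm p}$ and $B_+$ from $\Psi^{\rm f}$, so
\[
\Phi[\Psi^{\rm p}]=\varkappa\sigma_+\|A_+\|^2\leq0,\qquad\Phi[\Psi^{\rm f}]=-\varkappa\sigma_+\|B_+\|^2 .
\]
By \eqref{outer}, $\Phi[\Psi^{\rm f}]=|\Phi[\Psi^{\rm p}]|+\Phi$, and
\[
e^{-\pi\sigma_+}\Phi_{\rm int}=\Phi-\big(e^{2\pi|\sigma_+|}-1\big)\big|\Phi[\Psi^{\rm p}]\big| .
\]
By \eqref{key} and \eqref{sigma}, the left side is at most $e^{-2\pi\omega(2M+L')}\Phi$. Rearranging gives \eqref{bound}.
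\end{proof}

\end{document}
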